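\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\def\le{\leqslant}
\def\ge{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

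\title[$p$-groups of maximal rank and zero-cycles]{$p$-groups of maximal rank acting on varieties with trivial Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rationally connected $n$-fold with a faithful action of $(\ZZ/p)^n$ is rational if $p$ is large. We show that rational connectedness cannot be replaced here by triviality of the Chow group of zero-cycles. For every $n\ge 3$ and every odd prime~$p$ we construct an $n$-fold of general type with $\CH_0=\ZZ$ and a faithful action of $(\ZZ/p)^n$. Dimension $3$ is the smallest possible. For $n\ge 14$ and $p\ge 5$, all twisted forms of our varieties are universally $\CH_0$-trivial. We also show that every variety with a finite group action is dominated by a variety of general type, of dimension greater by $14$, whose twisted forms have the same Chow groups of zero-cycles.
\end{abstract}

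\maketitle
\tableofcontents

\section{Introduction}

Yu.~Prokhorov and C.~Shramov proved in~\cite{PS} that for $p\ge 17$ a $p$-group acting faithfully on a rationally connected threefold has a fixed point, and hence is abelian of rank at most~$3$. They also asked whether a rationally connected $n$-fold is rational once it carries a $p$-group of the maximal rank $n$ with $p$ large, and whether the group then comes from a torus \cite[Question~1.9]{PS}.

Both subjects have advanced since. The fixed point theorem was extended to all dimensions by J.~Xu, using a theorem of O.~Haution. The proof needs very little of rational connectedness.

\begin{theorem}[{\cite{Haution19}, \cite{Xu20}}]\label{theorem:HX}
Let $X$ be a smooth projective $n$-fold with $\chi(\OO_X)=1$, and let $G\subset\Aut(X)$ be a $p$-group with $p>n+1$. Then $G$ fixes a point of $X$. In particular, $G$ is abelian of rank at most~$n$.
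\end{theorem}

The bounds for small primes found by J.~Koll\'ar and Z.~Zhuang~\cite{KZ}, and the results on non-abelian groups in~\cite{Haution26}, likewise use only $\chi(\OO_X)$ or Chern numbers. The rationality question was settled by different means, namely the boundedness of Fano varieties~\cite{Birkar}.

\begin{theorem}[{\cite{Xu18}}]\label{theorem:Xu}
For every $n$ there is a number $R(n)$ with the following property. If $X$ is a rationally connected $n$-fold and $\Bir(X)$ contains a $p$-group of rank $n$ for some $p>R(n)$, then $X$ is rational.
\end{theorem}

Related results of J.~Moraga connect large abelian groups acting on varieties of Fano type with toric geometry, see~\cite{Moraga}.

One would like to know whether the rigidity in Theorem~\ref{theorem:Xu} also has a cohomological explanation. A rationally connected variety $X$ has no holomorphic forms of positive degree and satisfies $\CH_0(X)=\ZZ$. A rational variety is even \emph{universally $\CH_0$-trivial}: the degree map $\CH_0(X_L)\to\ZZ$ is an isomorphism for every field $L\supset\CC$. If a finite group acts linearly, the same holds for all twisted forms of~$X$ (see~\S\ref{section:cycles}). So one may ask the following.

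\begin{question}\label{question:main}
Does Theorem~\ref{theorem:Xu} remain true if rational connectedness is replaced by one of these properties?
\end{question}

For surfaces the weakest of them is enough.

\begin{proposition}\label{proposition:surfaces}
Let $S$ be a smooth projective surface with $p_g(S)=q(S)=0$. If $\Bir(S)$ contains a non-cyclic $p$-group with $p\ge 127$, then $S$ is rational.
\end{proposition}

We show that from dimension $3$ on the answer is negative, and that the counterexamples can be as far from rational as possible.

\begin{theorem}\label{theorem:main}
Let $d\ge 5$ be an integer, $\ell$ a prime not dividing $d$, and $n\ge \ell+1$. There is a smooth projective $n$-fold $X$ with a faithful action of $\mumu_d^n$ such that
\begin{itemize}
\item[(i)] $\CH_0(X)=\ZZ$, and $H^0(X,\Omega_X^i)=0$ for all $i>0$;
\item[(ii)] $X$ is of general type, and every positive-dimensional subvariety $V$ through a very general point of $X$ has canonical volume
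\[
\vol(V)\ge\Big(\frac{d-4}{2}\Big)^{\dim V};
\]
\item[(iii)] the group $\mumu_d^n$ has a fixed point on $X$.
\end{itemize}
In particular, such varieties exist for all odd $d\ge5$ and all $n\ge 3$.
\end{theorem}

By~(ii), as $d$ grows these varieties have no covering families of subvarieties of bounded volume. This is in contrast with rationally connected varieties, which are birational to fibrations whose general fibers belong to a bounded family.

The strongest version of Question~\ref{question:main} also has a negative answer.

\begin{theorem}\label{theorem:integral}
Let $d\ge5$ be coprime to $6$, and let $n\ge 14$. Then the variety $X$ in Theorem~\ref{theorem:main} can be chosen so that its twist by every $\mumu_d^n$-torsor, over every field containing~$\CC$, is universally $\CH_0$-trivial.
\end{theorem}

Thus zero-cycles on twisted forms do not distinguish these actions from the diagonal action on $\PP^n$. The construction works over any base, which gives the following general statement.

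\begin{theorem}\label{theorem:relative}
Let a finite group $\Gamma$ act faithfully on a smooth projective variety~$Z$. There is a smooth projective $\Gamma$-variety $X$ of general type with $\dim X=\dim Z+14$, and a surjective $\Gamma$-equivariant morphism $X\to Z$, such that
\[
\CH_0(X^T)\longrightarrow\CH_0(Z^T)
\]
is an isomorphism for every $\Gamma$-torsor $T$ over a field containing~$\CC$.
\end{theorem}

Our varieties are abelian covers that become rational (over $Z$) after taking the quotient by any subgroup of prime order of the Galois group. Two older ideas are involved. Deducing triviality of $\CH_0$ from a relation between norms in a group ring is the method of H.~Inose and M.~Mizukami~\cite{IM}; it was recently applied to torsion orders in~\cite[\S5]{A1}. The threefolds are analogs, with $\CC^*$ in place of elliptic curves, of the $(\ZZ/2)^2$-covers of abelian threefolds with $\chi(\OO)=0$ studied by L.~Ein and R.~Lazarsfeld~\cite{EL} and by J.\,A.~Chen, O.~Debarre and Z.~Jiang~\cite{CDJ}. Universally $\CH_0$-trivial varieties of general type were known before, the Barlow surface being an example~\cite{ACTP}. The new feature is that such varieties exist in a fixed dimension with arbitrarily large groups of maximal rank.

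Our results do not improve the known bounds for subgroups of Cremona groups themselves. In particular, they do not answer K.~Loginov's question on abelian groups of composite order~\cite{Loginov}. We also leave open the following.

\begin{question}
Is there a constant $J(n)$ such that every finite group acting faithfully on a smooth projective $n$-fold with $\CH_0=\ZZ$ has an abelian subgroup of index at most $J(n)$?
\end{question}

For rationally connected varieties this holds by \cite{PS-Jordan} and~\cite{Birkar}. Theorem~\ref{theorem:main}(ii) shows that the reduction to bounded families used there is not available in general.

\smallskip
In~\S\ref{section:examples} we write down the three-dimensional examples. In~\S\ref{section:cycles} we prove a lemma on zero-cycles. In~\S\ref{section:covers} we define the covers and linearize their quotients, and in~\S\ref{section:forms} we construct bicanonical forms on them. Surfaces are treated in~\S\ref{section:surfaces}. The main theorems are proved in~\S\ref{section:proofs}.

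Varieties are irreducible and defined over $\CC$, unless another field is indicated. We write $\mumu_d$ for the group of $d$-th roots of unity and $\Cr_n(\CC)$ for $\Bir(\PP^n)$. The canonical volume of a variety is that of any smooth projective model.

\section{Examples}\label{section:examples}

It is easy to satisfy a part of the conditions of Theorem~\ref{theorem:main}.

\begin{example}
The Fermat hypersurface of degree $d>n+2$ in $\PP^{n+1}$ is of general type and carries a faithful action of $\mumu_d^{n+1}$, but it has holomorphic $n$-forms. If $S$ is the Barlow surface, then $S\times\PP^{n-2}$ is a non-rational $n$-fold with $\CH_0=\ZZ$. It is uniruled, however, and the obvious group $\mumu_d^{n-2}$ does not have maximal rank.
\end{example}

The next example is the case $n=3$, $\ell=2$ of Theorem~\ref{theorem:main}.

\begin{example}\label{example:threefold}
Let $d\ge 5$ be odd. Let $X$ be a smooth projective model of the threefold
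\[
u^2=x_1x_3(1-x_2^d)(1-x_3^d),\qquad v^2=x_2(1-x_1^d)(1-x_3^d).
\]
An element $(\lambda_1,\lambda_2,\lambda_3)\in\mumu_d^3$ acts by
\[
x_i\mapsto\lambda_i^2x_i,\qquad u\mapsto\lambda_1\lambda_3u,\qquad v\mapsto\lambda_2v.
\]
The function $w=uv/(1-x_3^d)$ satisfies
\[
w^2=x_1x_2x_3(1-x_1^d)(1-x_2^d).
\]
Thus $X$ is a $(\ZZ/2)^2$-cover of $(\PP^1)^3$ whose intermediate double covers are given by the equations for $u$, $v$ and~$w$. These equations are linear in $x_1$, $x_2$ and $x_3$, respectively, so all three double covers are rational. This forces $\CH_0(X)=\ZZ$. On the other hand, we will see that the bicanonical forms
\[
x_1^{c_1}x_2^{c_2}x_3^{c_3}\,\frac{(dx_1\wedge dx_2\wedge dx_3)^{\otimes 2}}{(1-x_1^d)(1-x_2^d)(1-x_3^d)},\qquad 0\le c_i\le d-4,
\]
are regular on $X$.
\end{example}

\section{Zero-cycles}\label{section:cycles}

Let a finite group $G$ act on a smooth projective variety $X$, and let $T$ be a $G$-torsor over a field $L\supset\CC$. The \emph{twist}
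\[
X^T=(X\times T)/G
\]
is a smooth projective $L$-variety that becomes isomorphic to $X$ over an algebraic closure of~$L$. For the trivial torsor it is $X_L$. Twisting commutes with products and is functorial for $G$-equivariant morphisms. In particular, automorphisms of $X$ commuting with $G$ act on~$X^T$. If $W$ is a linear representation of $G$, then $\PP(W)^T$ is a projective space over $L$ by Hilbert's Theorem~90.

For a subgroup $C$ of a finite group $H$, let $N_C\in\ZZ[H]$ be the sum of the elements of~$C$.

\begin{lemma}\label{lemma:norms}
Let $\ell$ be a prime, and let $H$ be a finite abelian group containing $(\ZZ/\ell)^2$. Then $\ell$ lies in the ideal of $\ZZ[H]$ generated by the elements $N_C$ with $|C|=\ell$.
\end{lemma}

\begin{proof}
Let $C_0,\ldots,C_\ell$ be the subgroups of order $\ell$ in a subgroup $H'\cong(\ZZ/\ell)^2$. Each non-trivial element of $H'$ lies in exactly one of them, and $N_{H'}=N_{C_0}N_{C_1}$. Hence
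\[
\ell=N_{C_0}+\ldots+N_{C_\ell}-N_{C_0}N_{C_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:cycles}
Let $\ell$ and $H$ be as in Lemma~\ref{lemma:norms}, and let $G$ be a finite group. Let $X$ be a smooth projective variety with a faithful action of $G\times H$, and let $\phi\colon X\to Z$ be a $G$-equivariant morphism to a smooth projective $G$-variety. Suppose that for every subgroup $C\subset H$ of order $\ell$ there are a representation $W_C$ of $G$ and a $G$-equivariant morphism over $Z$
\[
q_C\colon X\to Z\times\PP(W_C)
\]
that identifies the function field of the target with $\CC(X)^C$. Then the following holds.
\begin{itemize}
\item[(i)] For every $G$-torsor $T$, the kernel and the cokernel of
\[
\phi_*\colon\CH_0(X^T)\to\CH_0(Z^T)
\]
are annihilated by $\ell$.
\item[(ii)] If $Z$ is rationally connected, then $\CH_0(X)=\ZZ$ and $H^0(X,\Omega_X^i)=0$ for all $i>0$.
\end{itemize}
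\end{lemma}

\begin{proof}
Fix $C$ and put $Y=Z\times\PP(W_C)$. The variety $Y^T$ is the product of $Z^T$ and a projective space, so the projection identifies $\CH_0(Y^T)$ with $\CH_0(Z^T)$. Under this identification $\phi_*$ becomes $q_*$, where $q\colon X^T\to Y^T$ is the twist of~$q_C$.

The morphism $q$ is generically finite of degree $\ell$, and its source and target are smooth and projective. So there is a pull-back map $q^*$ on $\CH_0$, and $q_*q^*=\ell$ by the projection formula \cite[Proposition~8.3]{Fulton}. Hence the cokernel of $\phi_*$ is annihilated by~$\ell$.

Over a dense open subset $U\subset Y^T$ the morphism $q$ is a $C$-torsor. For a zero-cycle $z$ supported on $q^{-1}(U)$ one therefore has
\begin{equation}\label{eq:norm}
q^*q_*z=N_Cz.
\end{equation}
On a smooth variety over a field of characteristic $0$, every zero-cycle is rationally equivalent to one supported on a given dense open subset \cite[Compl\'ement, p.~599]{CT}. Thus \eqref{eq:norm} holds on all of $\CH_0(X^T)$. So an element of the kernel of $\phi_*$ is annihilated by $N_C$ for every $C$ of order~$\ell$. By Lemma~\ref{lemma:norms} it is annihilated by $\ell$. This proves~(i).

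Suppose that $Z$ is rationally connected. Then $\CH_0(Z)=\ZZ$. By~(i), the group of degree zero classes in $\CH_0(X)$ is annihilated by $\ell$. This group is also divisible, being generated by images of Jacobians of complex curves. Hence it is trivial.

Finally, let $\omega$ be a regular $i$-form on $X$ with $i>0$. Then $N_C\omega$ is the pull-back of the trace of $\omega$ under $q_C$. The trace is a regular $i$-form on the rationally connected variety $Y$, so it vanishes. Applying Lemma~\ref{lemma:norms} again, we get $\ell\omega=0$.
\end{proof}

\section{Abelian covers}\label{section:covers}

In this section and the next one we fix the following data:
\begin{itemize}
\item an integer $m$ that is a prime or a product of two distinct primes;
\item an integer $d\ge 5$ coprime to $m$;
\item a smooth projective variety $Z$ with a faithful action of a finite group $\Gamma$.
\end{itemize}
Put $H=(\ZZ/m)^2$, and
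\[
s=\begin{cases}
\ell+1&\text{if $m=\ell$ is a prime,}\\
2(\ell+\ell'+2)&\text{if $m=\ell\ell'$ is a product of two primes.}
\end{cases}
\]
Put $n=s+\dim Z$. Choose a transcendence basis $x_{s+1},\ldots,x_n$ of $\CC(Z)$ such that the functions $x_i^d$ are $\Gamma$-invariant. For instance, any transcendence basis of $\CC(Z)^\Gamma$ will do. Let $x_1,\ldots,x_s$ be independent variables, and put
\[
F=\CC(Z)(x_1,\ldots,x_s),\qquad G=\Gamma\times\mumu_d^s.
\]
The group $G$ acts faithfully on $F$: the first factor acts on $\CC(Z)$, and the second multiplies $x_1,\ldots,x_s$ by roots of unity.

For each prime $\ell$ dividing $m$, the group $H$ has $\ell+1$ subgroups of order~$\ell$. So we can divide $\{1,\ldots,s\}$ into disjoint sets $I_C$, indexed by the subgroups $C\subset H$ of prime order, where $|I_C|=1$ if $m$ is a prime and $|I_C|=2$ otherwise. We choose elements $a_i,b_i\in H$ for $1\le i\le n$ as follows.
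\begin{itemize}
\item For $i\in I_C$, the element $b_i$ is a generator of $C$.
\item If $m$ is a prime and $I_C=\{i\}$, then $a_i$ is any element outside $C$. Otherwise, the two elements $a_i$ with $i\in I_C$ are $(1,0)$ and $(0,1)$.
\item For $i>s$ we put $a_i=0$, and $b_i$ is any non-zero element.
\end{itemize}
We will use the following properties of this choice.
\begin{itemize}
\item[(A)] All $b_i$ are non-zero, and $b_1,\ldots,b_s$ generate $H$.
\item[(B)] For every $C$, the group $H$ is generated by $C$ and the $a_i$ with $i\in I_C$.
\item[(C)] The elements $a_1,\ldots,a_s$ generate $H$.
\end{itemize}
Here (A) holds because $m$ is square-free, and (B) is clear. Property (C) is clear if $m$ is composite. If $m$ is a prime, it holds because no subgroup of order $m$ contains all the $a_i$.

Lift $a_i$ and $b_i$ to vectors $(a_{i1},a_{i2})$ and $(b_{i1},b_{i2})$ in $\ZZ^2$, denoted by the same letters. Write $\langle\ ,\ \rangle$ for the standard pairing on $\ZZ^2$. Define $K=F(y_1,y_2)$ by
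\begin{equation}\label{eq:cover}
y_j^m=\prod_{i=1}^n x_i^{\,d a_{ij}}(1-x_i^d)^{b_{ij}},\qquad j=1,2.
\end{equation}
For $\psi\in\ZZ^2$ put $y^\psi=y_1^{\psi_1}y_2^{\psi_2}$, so that
\begin{equation}\label{eq:psi}
(y^\psi)^m=\prod_{i=1}^n x_i^{\,d\langle a_i,\psi\rangle}(1-x_i^d)^{\langle b_i,\psi\rangle}.
\end{equation}
Suppose that the right-hand side of~\eqref{eq:psi} is an $m$-th power in $F$. Its order along $x_i=1$ shows that $m$ divides $\langle b_i,\psi\rangle$ for all $i\le s$, and then $\psi\in m\ZZ^2$ by~(A). So by Kummer theory $K/F$ is a Galois extension with group $H$. An element $h\in H$ multiplies $y^\psi$ by $\xi^{\langle h,\psi\rangle}$, where $\xi$ is a fixed primitive $m$-th root of unity.

The right-hand sides of~\eqref{eq:cover} are $G$-invariant. We extend the action of $G$ to $K$ by letting it fix $y_1$ and $y_2$. This gives a faithful action of $G\times H$ on $K$.

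\begin{lemma}\label{lemma:linearization}
Let $C\subset H$ be a subgroup of prime order. Then $K^C$ is generated over $\CC(Z)$ by $s$ algebraically independent functions, each of which spans a $G$-invariant line over $\CC$.
\end{lemma}

\begin{proof}
Put $I=I_C$, and let $F_0\subset F$ be the field generated over $\CC(Z)$ by the $x_i$ with $i\notin I$. Let $C^\perp\subset\ZZ^2$ be the lattice of all $\psi$ such that $\langle c,\psi\rangle\equiv0\pmod m$ for every $c\in C$. The field $K^C$ is generated over $F$ by the $y^\psi$ with $\psi\in C^\perp$.

For $i\in I$ we have $b_i\in C$. So for $\psi\in C^\perp$ we may define
\[
z_\psi=y^\psi\prod_{i\in I}(1-x_i^d)^{-\langle b_i,\psi\rangle/m}.
\]
These functions are $G$-invariant, and $z_{\psi+\psi'}=z_\psi z_{\psi'}$. By~\eqref{eq:psi},
\[
z_\psi^m\in F_0^*\cdot\prod_{i\in I}x_i^{\,d\langle a_i,\psi\rangle}.
\]
Let $\Lambda\subset K^*$ be the group of all functions
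\[
w=f\cdot z_\psi\prod_{i\in I}x_i^{c_i},\qquad f\in F_0^*,\quad \psi\in C^\perp,\quad c_i\in\ZZ.
\]
It generates the field $K^C$. For $w\in\Lambda$, the function $w^m$ is the product of an element of $F_0^*$ and a uniquely determined monomial in the variables $x_i$, $i\in I$. The exponents of this monomial give a homomorphism
\[
e\colon\Lambda\to\ZZ^I,\qquad e(w)=\big(mc_i+d\langle a_i,\psi\rangle\big)_{i\in I}.
\]

We claim that the kernel of $e$ is $F_0^*$. Suppose that $e(w)=0$. Since $d$ is coprime to $m$, we get $\langle a_i,\psi\rangle\equiv0\pmod m$ for all $i\in I$. Together with $\psi\in C^\perp$ and~(B), this gives $\psi\in m\ZZ^2$. Hence $w\in F$. But $w^m\in F_0$, and $F_0$ is algebraically closed in $F$. So $w\in F_0$, as claimed.

The image of $e$ contains $m\ZZ^I$. Thus $\Lambda/F_0^*$ is a free abelian group of rank~$|I|$. Choose representatives of a basis with $f=1$. Each of them spans a $G$-invariant line, and together they generate $K^C$ over $F_0$. Adding the variables $x_i$ with $i\le s$ and $i\notin I$, we obtain $s$ generators of $K^C$ over $\CC(Z)$. They are algebraically independent, because this extension has transcendence degree~$s$.
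\end{proof}

By Lemma~\ref{lemma:linearization}, the field $K^C$ is $G$-equivariantly isomorphic over $\CC(Z)$ to the function field of $Z\times\PP(W_C)$, where $W_C$ is a sum of $s+1$ characters of~$G$. Using equivariant resolution of singularities and of indeterminacies, choose a smooth projective model $X$ of $K$ on which $G\times H$ acts biregularly and such that the maps
\[
q_C\colon X\to Z\times\PP(W_C),\qquad \pi=(x_1,\ldots,x_n)\colon X\to(\PP^1)^n
\]
are morphisms. Denote by $\phi\colon X\to Z$ the induced morphism. The hypotheses of Lemma~\ref{lemma:cycles} hold for every prime $\ell$ dividing $m$. Since a group annihilated by two distinct primes is trivial, we get the following.

\begin{corollary}\label{corollary:cycles}
If $Z$ is rationally connected, then $\CH_0(X)=\ZZ$ and $X$ has no regular forms of positive degree. If $m$ is composite, then for arbitrary $Z$ the map $\phi_*\colon\CH_0(X^T)\to\CH_0(Z^T)$ is an isomorphism for every $G$-torsor~$T$.
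\end{corollary}

\begin{lemma}\label{lemma:fixed-point}
Suppose that $Z=(\PP^1)^{n-s}$ with coordinates $x_{s+1},\ldots,x_n$, and that $\Gamma=\mumu_d^{n-s}$ acts diagonally. Then $G=\mumu_d^n$ has a fixed point on $X$.
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation of $F=\CC(x_1,\ldots,x_n)$ with values in the lexicographically ordered group $\ZZ^n$ that sends the $x_i$ to the standard basis. It is $G$-invariant and has residue field $\CC$. By~\eqref{eq:psi}, any extension of $\nu$ to $K$ satisfies
\[
\nu(y^\psi)=\frac dm\big(\langle a_1,\psi\rangle,\ldots,\langle a_n,\psi\rangle\big).
\]
By (C) and the coprimality of $d$ and $m$, this vector is integral only for $\psi\in m\ZZ^2$. So the ramification index equals $m^2=[K:F]$. Therefore the extension is unique, and hence $G$-invariant, and its residue field is $\CC$. Its center on $X$ is a $G$-fixed closed point.
\end{proof}

\section{Bicanonical forms}\label{section:forms}

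We keep the notation of~\S\ref{section:covers} and put $P=(\PP^1)^n$. The morphism $\pi\colon X\to P$ is generically finite.

\begin{lemma}\label{lemma:forms}
For all integers $0\le c_1,\ldots,c_n\le d-4$, the pull-back to $X$ of
\[
\eta=\prod_{i=1}^n\frac{x_i^{c_i}}{1-x_i^d}\cdot(dx_1\wedge\ldots\wedge dx_n)^{\otimes2}
\]
is a regular bicanonical form.
\end{lemma}

\begin{proof}
Let $D_0\subset P$ be the sum of the divisors $x_i=0$ and $x_i=\infty$. Let $D_1$ be the sum of the divisors $x_i=\zeta$ with $\zeta\in\mumu_d$. Then $D=D_0+D_1$ has simple normal crossings.

Regarded as a section of $2(K_P+D)$, the form $\eta$ has order $c_i+2$ along $x_i=0$, order $d-2-c_i$ along $x_i=\infty$, and order $1$ along $x_i=\zeta$. So it is a regular section whose divisor is at least $2D_0+D_1$.

Let $E\subset X$ be a prime divisor. If $\pi(E)\not\subset D$, then $\pi^*\eta$ is regular along $E$, because $\eta$ is regular outside $D$. Assume that $\pi(E)\subset D$. A local generator of $\OO_P(K_P+D)$ is a logarithmic form, so its pull-back has at most a simple pole along~$E$. Hence
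\begin{equation}\label{eq:order}
\ord_E(\pi^*\eta)\ge-2+2\ord_E(\pi^*D_0)+\ord_E(\pi^*D_1).
\end{equation}
If $\pi(E)\subset D_0$, the right-hand side is non-negative.

Otherwise $\ord_E(x_i)=0$ for all $i$. The numbers $v_i=\ord_E(1-x_i^d)$ are then non-negative, and
\[
v_1+\ldots+v_n=\ord_E(\pi^*D_1)\ge1.
\]
Taking orders along $E$ in~\eqref{eq:cover}, we find that
\[
v_1b_1+\ldots+v_nb_n=0\quad\text{in } H.
\]
All $b_i$ are non-zero by~(A), so the sum of the $v_i$ cannot equal $1$. Thus $\ord_E(\pi^*D_1)\ge2$, and the right-hand side of~\eqref{eq:order} is again non-negative.
\end{proof}

\begin{corollary}\label{corollary:general-type}
The variety $X$ is of general type. Every positive-dimensional subvariety $V$ through a very general point of $X$ satisfies
\[
\vol(V)\ge\Big(\frac{d-4}{2}\Big)^{\dim V}.
\]
\end{corollary}

\begin{proof}
Let $M$ be the pull-back of $\OO_P(1,\ldots,1)$; it is nef and big. The monomials in Lemma~\ref{lemma:forms} span the base point free system $|\OO_P(d-4,\ldots,d-4)|$. So $|2K_X|$ has a subsystem whose mobile part has class $(d-4)M$. Thus $2K_X-(d-4)M$ is linearly equivalent to an effective divisor $B$, and $K_X$ is big.

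The second assertion follows by a standard argument. A subvariety $V$ through a very general point is a general member of a family covering $X$. Cutting the base of the family and resolving singularities, we may assume that a smooth model $V'$ of $V$ is a general fiber of a fibration on a smooth variety that is generically finite over $X$, and that $V'$ is not contained in the ramification divisor. The ramification formula and adjunction show that $K_{V'}-K_X|_{V'}$ is effective. Moreover, $V$ is not contained in $B$, and $\pi|_V$ is generically finite. Therefore
\[
\vol(V)\ge\Big(\frac{d-4}2\Big)^{\dim V}\big(M^{\dim V}\cdot V\big)\ge\Big(\frac{d-4}2\Big)^{\dim V}.\qedhere
\]
\end{proof}

\section{Surfaces}\label{section:surfaces}

Here we check that for large $p$ there are no such examples in dimension $2$. This is a short deduction from classical results.

\begin{proof}[Proof of Proposition~\ref{proposition:surfaces}]
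Let $G\subset\Bir(S)$ be a non-cyclic $p$-group, and suppose that $S$ is not rational. Since $q(S)=0$, the surface $S$ is not ruled. We may thus assume that it is minimal, so that $K_S$ is nef and $G\subset\Aut(S)$. Noether's formula gives $b_2(S)=10-K_S^2$, and so $0\le K_S^2\le9$.

If $S$ is of general type, then $|\Aut(S)|\le 42^2K_S^2\le126^2$ by~\cite{Xiao}. This contradicts $|G|\ge p^2$.

Otherwise $S$ is an Enriques surface or has Kodaira dimension $1$. In both cases $K_S^2=0$, and $S$ has a genus one fibration over $\PP^1$. A non-trivial representation of $G$ over $\QQ$ has dimension at least $p-1>10$. So $G$ acts trivially on $H^2(S,\QQ)$, and therefore preserves the fibration.

The image of $G$ in $\PGL_2(\CC)$ is cyclic, because $p$ is odd. Hence some element of order $p$ acts trivially on the base. As $p\ge5$, it acts on the generic fiber by a translation. Thus the Jacobian fibration has a section of order $p$. The relatively minimal Jacobian surface has the same topological Euler characteristic $12$ as $S$, so it is a rational elliptic surface \cite[Chapter~V]{CD}. But a torsion section of a rational elliptic surface has order at most $6$, see~\cite{OS}. This is a contradiction.
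\end{proof}

\section{Proofs of the main results}\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Apply the construction of~\S\ref{section:covers} with $m=\ell$, so that $s=\ell+1\le n$. Take $Z=(\PP^1)^{n-s}$ with coordinates $x_{s+1},\ldots,x_n$ and the diagonal action of $\Gamma=\mumu_d^{n-s}$. We get a smooth projective $n$-fold $X$ with a faithful action of $G=\mumu_d^n$. Assertions (i), (ii) and (iii) follow from Corollary~\ref{corollary:cycles}, Corollary~\ref{corollary:general-type} and Lemma~\ref{lemma:fixed-point}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:integral}]
Proceed in the same way with $m=6$, so that $s=14$. Assertions (i)--(iii) hold as before. For a $G$-torsor $T$ over a field $L$, the variety $Z^T$ is a product of projective lines over $L$. By Corollary~\ref{corollary:cycles}, the degree map $\CH_0(X^T)\to\ZZ$ is an isomorphism. This applies also to the base change of $T$ to any extension of $L$. So $X^T$ is universally $\CH_0$-trivial.
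\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:relative}]
Apply the construction to $Z$ and $\Gamma$ with $m=6$ and $d=5$. The resulting variety $X$ has dimension $\dim Z+14$, and it is of general type by Corollary~\ref{corollary:general-type}. A $\Gamma$-torsor induces a torsor under $G=\Gamma\times\mumu_5^{14}$ with the same twists of $X$ and $Z$. It remains to use Corollary~\ref{corollary:cycles}.
\end{proof}

We finish with two consequences and a remark.

\begin{corollary}
A finite group acting faithfully on a rationally connected $n$-fold also acts faithfully on a smooth projective $(n+3)$-fold of general type with $\CH_0=\ZZ$. A finite subgroup of $\Cr_n(\CC)$ acts faithfully on a universally $\CH_0$-trivial smooth projective $(n+14)$-fold of general type.
\end{corollary}

\begin{proof}
Regularize the action on a smooth projective model $Z$. For the first assertion, use Corollaries~\ref{corollary:cycles} and~\ref{corollary:general-type} with $m=2$ and $d=5$. For the second, use Theorem~\ref{theorem:relative} for trivial torsors, and recall that smooth projective rational varieties are universally $\CH_0$-trivial.
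\end{proof}

\begin{corollary}
For every $n\ge4$ and every odd $d\ge5$ there is an $n$-dimensional isolated rational singularity with a faithful action of $\mumu_d^n$ that has a resolution whose exceptional locus is a smooth divisor of general type.
\end{corollary}

\begin{proof}
Take $X$ of dimension $n-1$ as in Theorem~\ref{theorem:main}. By Hodge symmetry, $H^i(X,\OO_X)=0$ for $i>0$. So a sufficiently ample $\mumu_d^{n-1}$-linearized line bundle $\mathcal L$ satisfies $H^i(X,\mathcal L^j)=0$ for all $i>0$ and $j\ge0$. The affine cone over $(X,\mathcal L)$ then has a rational singularity at its vertex \cite[Proposition~3.13]{Kollar}. It is resolved by the total space of $\mathcal L^{-1}$, with exceptional divisor $X$. The last factor $\mumu_d$ acts by scaling the cone.
\end{proof}

\begin{remark}
The primes $2$ and $3$ are excluded in Theorem~\ref{theorem:integral} only to keep the dimension small. The same proof works for any $d\ge5$ and $n\ge2(\ell+\ell'+2)$, where $\ell$ and $\ell'$ are distinct primes not dividing $d$. In particular, for $n\ge20$ it covers all prime powers $d\ge5$. We do not know the least dimension in which Theorem~\ref{theorem:integral} holds. Nor do we know whether examples as in Theorem~\ref{theorem:main} exist in one fixed dimension for all $d$, since the proof of Lemma~\ref{lemma:linearization} needs a prime that does not divide~$d$.
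\end{remark}

\begin{thebibliography}{ACTP17}

\bibitem[ACTP17]{ACTP}
A.~Auel, J.-L.~Colliot-Th\'el\`ene, R.~Parimala,
\emph{Universal unramified cohomology of cubic fourfolds containing a plane},
in: Brauer groups and obstruction problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017.

\bibitem[Bir21]{Birkar}
C.~Birkar,
\emph{Singularities of linear systems and boundedness of Fano varieties},
Ann. of Math. \textbf{193} (2021).

\bibitem[CD89]{CD}
F.~Cossec, I.~Dolgachev,
\emph{Enriques surfaces I},
Progr. Math. \textbf{76}, Birkh\"auser, 1989.

\bibitem[CDJ14]{CDJ}
J.\,A.~Chen, O.~Debarre, Z.~Jiang,
\emph{Varieties with vanishing holomorphic Euler characteristic},
J. Reine Angew. Math. \textbf{691} (2014).

\bibitem[CT05]{CT}
J.-L.~Colliot-Th\'el\`ene,
\emph{Un th\'eor\`eme de finitude pour le groupe de Chow des z\'ero-cycles d'un groupe alg\'ebrique lin\'eaire sur un corps $p$-adique},
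Invent. Math. \textbf{159} (2005).

\bibitem[EL97]{EL}
L.~Ein, R.~Lazarsfeld,
\emph{Singularities of theta divisors and the birational geometry of irregular varieties},
J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[Ful98]{Fulton}
W.~Fulton,
\emph{Intersection theory},
2nd ed., Springer, 1998.

\bibitem[Hau19]{Haution19}
O.~Haution,
\emph{Fixed point theorems involving numerical invariants},
Compos. Math. \textbf{155} (2019).

\bibitem[Hau26]{Haution26}
O.~Haution,
\emph{Essential $p$-dimension and Chern numbers},
arXiv:2608.08877.

\bibitem[IM79]{IM}
H.~Inose, M.~Mizukami,
\emph{Rational equivalence of $0$-cycles on some surfaces of general type with $p_g=0$},
Math. Ann. \textbf{244} (1979).

\bibitem[Kol13]{Kollar}
J.~Koll\'ar,
\emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[KZ24]{KZ}
J.~Koll\'ar, Z.~Zhuang,
\emph{Essential dimension of isogenies},
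preprint, 2024.

\bibitem[Log26]{Loginov}
K.~Loginov,
\emph{Finite abelian groups acting on rationally connected threefolds III: Classification},
arXiv:2611.28885.

\bibitem[Mor26]{Moraga}
J.~Moraga,
\emph{Cluster type varieties},
arXiv:2602.23584.

\bibitem[OS91]{OS}
K.~Oguiso, T.~Shioda,
\emph{The Mordell--Weil lattice of a rational elliptic surface},
Comment. Math. Univ. St. Pauli \textbf{40} (1991).

\bibitem[PS16]{PS-Jordan}
Yu.~Prokhorov, C.~Shramov,
\emph{Jordan property for Cremona groups},
Amer. J. Math. \textbf{138} (2016).

\bibitem[PS18]{PS}
Yu.~Prokhorov, C.~Shramov,
\emph{$p$-subgroups in the space Cremona group},
Math. Nachr. \textbf{291} (2018).

\bibitem[St26]{A1}
\emph{Stably $\mathbb A^1$-connected varieties that are not $\mathbb A^1$-connected},
arXiv:2612.25123.

\bibitem[Xia95]{Xiao}
G.~Xiao,
\emph{Bound of automorphisms of surfaces of general type, I, II},
Ann. of Math. \textbf{139} (1994); J. Algebraic Geom. \textbf{4} (1995).

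\bibitem[Xu18]{Xu18}
J.~Xu,
\emph{Finite $p$-groups of birational automorphisms and characterizations of rational varieties},
preprint, 2018.

\bibitem[Xu20]{Xu20}
J.~Xu,
\emph{A remark on the rank of finite $p$-groups of birational automorphisms},
C. R. Math. Acad. Sci. Paris \textbf{358} (2020).

\end{thebibliography}

\end{document}
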